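\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.05in]{geometry}
\usepackage[colorlinks=true]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\newtheorem{question}[theorem]{Question}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{construction}[theorem]{Construction}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\m}{\mathfrak m}
\newcommand{\n}{\mathfrak n}
\newcommand{\fq}{\mathfrak q}
\newcommand{\cE}{\mathcal E}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Db}{\mathsf D^{\mathrm b}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Tor}{\operatorname{Tor}}
\newcommand{\im}{\operatorname{im}}
\newcommand{\coker}{\operatorname{coker}}
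\newcommand{\ex}{\operatorname{ex}}
\newcommand{\length}{\operatorname{length}}

\title[Periodic modules of finite length]{Periodic modules of finite length over rings of positive dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a method for lifting periodic complexes over a power series ring to exact complexes over a thickening of that ring by an ideal of finite length. For every field $k$, every $d\ge1$ and every even $p\ge d+2$, it produces a $d$-dimensional complete local $k$-algebra with a nonzero module of finite length that is isomorphic to its own $p$th syzygy. This gives negative answers to the question of De Stefani, Huneke and N\'u\~nez-Betancourt on syzygies of finite length, and to the question, studied by Beck and Leamer, of whether the dimensions of the syzygies of a module stabilize. We also show that such a module has period at least $d+2$ whenever the ring is Cohen--Macaulay modulo its largest ideal of finite length.
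\end{abstract}
\maketitle

\section{Introduction}

Let $(R,\m,k)$ be a commutative Noetherian local ring of dimension $d>0$. For a finitely generated $R$-module $M$, write $\Omega^nM$ for the $n$th syzygy in its minimal free resolution.

If $R$ has positive depth, a nonzero submodule of a free module never has finite length. In depth zero, syzygies of finite length do occur: over $R=k[[x,y]]/(x^2,xy)$, the module $R/(y)$ has length two and its second syzygy is $k$. De Stefani, Huneke and N\'u\~nez-Betancourt asked whether this is confined to the start of the resolution.

\begin{question}[{\cite[Question 1.2]{DHN}}]\label{q:length}
Let $M$ have finite length and infinite projective dimension. Must $\Omega^nM$ have infinite length for all $n>d+1$?
\end{question}

The depths of the syzygies of any module stabilize. The second question asks the same of their dimensions.

\begin{question}[see \cite{CKST,BL}, and {\cite[Question 1.3]{Asg}}]\label{q:dim}
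Is $\dim\Omega^nM$ constant for $n\gg0$, for every finitely generated module $M$?
\end{question}

Earlier work on these questions gives positive answers in special cases. Question~\ref{q:length} is settled for Buchsbaum rings in \cite{DHN,Asg}. Aberbach and Sarkar \cite{AS} extend this to rings whose socle accounts for more than half the length of $H^0_\m(R)$. Third syzygies of finite length are excluded for $d=1$ in \cite{DHN} and for $d=2$ in \cite{AS}, where it is suggested that for $d\ge2$ no higher syzygy may have finite length. Beck and Leamer \cite{BL} answer Question~\ref{q:dim} when $R$ is equidimensional and the Betti numbers of $M$ are eventually non-decreasing.

We show that both questions have negative answers. The mechanism is a lifting theorem.

\begin{mainthm}\label{thm:lift}
Let $k$ be a field, let $p\ge4$ be even, and set $P=k[[x_1,\dots,x_{p-1}]]$. There is an integer $r$ with the following property. Let $G$ be the minimal free resolution of a nonzero $P$-module of finite length, and suppose that
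\[
\sum_{n=0}^{p-1}(\operatorname{rank}G_n)\,t^n\equiv(1+t)^rg(t)\pmod{t^p-1}
\]
for a polynomial $g$ with nonnegative integer coefficients. Let $S=P/(x_{d+1},\dots,x_{p-1})$, where $1\le d\le p-2$. Then there are an integer $\nu\ge1$, a complete local $k$-algebra $(R,\m,k)$ with $R/H^0_\m(R)\cong S$, and an exact $p$-periodic complex $\mathcal F$ of finite free $R$-modules with
\[
\mathcal F\otimes_RS\cong\bigoplus_{j\in\Z}\Sigma^{jp}(G\otimes_PS)^{\oplus\nu}.
\]
\end{mainthm}

The numerical hypothesis is met by suitable sums of pure resolutions, and this gives our examples.

\begin{mainthm}\label{thm:main}
Let $k$ be a field, let $d\ge1$, and let $p\ge d+2$ be even. There is a complete local $k$-algebra $(R,\m,k)$ with $R/H^0_\m(R)\cong k[[x_1,\dots,x_d]]$, and a nonzero $R$-module $M$ of finite length, such that $\Omega^pM\cong M$ and
\[
\dim\Omega^nM=\begin{cases}0&\text{if $p$ divides $n$},\\ d&\text{otherwise.}\end{cases}
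\]
\end{mainthm}

So both questions fail in every positive dimension and every characteristic, over rings that have a unique minimal prime and are regular on the punctured spectrum. By the theorem of Beck and Leamer, the Betti sequence of $M$ is not eventually non-decreasing. In this it differs from the periodic modules over Artinian rings found by Gasharov and Peeva \cite{GP}, whose Betti numbers are constant. In positive characteristic, the same examples show that a vanishing criterion of Aberbach and Sarkar for Frobenius Betti numbers is sharp; see Proposition~\ref{prop:frob}.

The starting point is the work of Liu and Lyle \cite{LL}, who realize $k$ as an infinite syzygy over rings of dimension one. They take a direct sum of shifted complexes that is not exact, and correct its differential by terms in an ideal of finite length so that the connecting maps become isomorphisms. Their rings are twisted trivial extensions, in which the usual multiplication is altered by a symmetric form with values in the socle. We use both ideas, with the roles of the ring and the complex exchanged. In \cite{LL} the ring is fixed and the complex is enlarged. Here the ranks are prescribed up to a common factor, and the ring is enlarged.

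Three other ideas come from earlier work. The use of finite length modules over the ring of a universal complex is in the spirit of Heitmann \cite{Heitmann}. Limits of pure resolutions were used to prescribe Betti numbers by Berkesch, Erman, Kummini and Sam \cite{BEKS}. The mapping cone in Proposition~\ref{prop:complex} is modelled on Thomason's treatment of dense subcategories \cite{Thomason}.

Finally, the bound $p\ge d+2$ in Theorem~\ref{thm:main} cannot be lowered for rings of this kind.

\begin{mainthm}\label{thm:bound}
Suppose that $R/H^0_\m(R)$ is Cohen--Macaulay of dimension $d>0$. If $M\ne0$ has finite length and $\Omega^pM\cong M$ for some $p\ge1$, then $p\ge d+2$.
\end{mainthm}

Section~\ref{sec:prelim} introduces the universal periodic complex. Section~\ref{sec:artinian} constructs Artinian rings over which it becomes exact. Section~\ref{sec:lift} passes to positive dimension and proves Theorems~\ref{thm:lift} and~\ref{thm:main}. Section~\ref{sec:bounds} proves Theorem~\ref{thm:bound} and computes the Frobenius Betti numbers of the examples.

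\section{Preliminaries}\label{sec:prelim}

Until the end of Section~\ref{sec:lift} we fix a field $k$ and an even integer $p\ge4$, and set $P=k[[x_1,\dots,x_{p-1}]]$. Modules are finitely generated. We write $\Sigma$ for the shift of complexes and $(-)^\vee$ for the $k$-dual.

\subsection{The universal periodic complex}\label{subsec:universal}
We identify a $p$-periodic real sequence $(a_n)_{n\in\Z}$ with the element $\sum_{n=0}^{p-1}a_nt^n$ of $\mathbb R[t]/(t^p-1)$. Let $\cE$ be the ideal generated by $1+t$. It consists of the elements vanishing at $t=-1$, and multiplication by $1+t$ is an automorphism of $\cE$. Let $\cE_\Z\subseteq\cE$ be the lattice of elements with integer coefficients.

A \emph{format} is a $p$-periodic sequence $\beta$ of positive integers. A \emph{complex of format $\beta$} is a complex of free modules of ranks $\beta_n$ whose matrices satisfy $\partial_{n+p}=\partial_n$. For $n\in\Z/p$ take a $\beta_{n-1}\times\beta_n$ matrix $D_n$ of indeterminates, and set
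\[
A=A(\beta)=k[x_1,\dots,x_{p-1},\text{ entries of the }D_n]\big/(\text{entries of the }D_nD_{n+1}).
\]
This ring is standard graded, and the variables form a basis of $A_1$. Its completion $Q=Q(\beta)$ is a local $P$-algebra, with maximal ideal $\n$. The matrices $D_n$ define a complex $F$ of format $\beta$, which we regard over $A$ or over $Q$ as needed. Every minimal complex of format $\beta$ over a complete local $P$-algebra $T$ is obtained from $F$ along a homomorphism of $P$-algebras $Q\to T$.

For a bounded complex $X$ of $Q$-modules, set
\[
h_n(X)=H_n(F\otimes_QX).
\]
This is a homological functor on the bounded derived category $\Db(Q)$, and $h_{n+p}\cong h_n$. We call $X$ \emph{null} if $h_n(X)=0$ for all $n$. A morphism in $\Db(Q)$ is an \emph{$F$-equivalence} if its cone is null.

The complex $F^{\oplus\nu}$ defines a surjection $Q(\nu\beta)\to Q(\beta)$. To \emph{inflate} is to replace $\beta$ by $\nu\beta$, and to regard all modules and algebras already constructed as modules and algebras over the new ring $Q$. This replaces $h_n(X)$ by $h_n(X)^{\oplus\nu}$, so null complexes remain null. Lengths and $\n$-adic filtrations are unchanged.

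\subsection{Pure resolutions}
Let $\delta_0<\dots<\delta_r$ be integers. By Eisenbud and Schreyer \cite[Theorem~0.1]{ES}, there is a nonzero graded $k[y_1,\dots,y_r]$-module of finite length whose minimal free resolution has its $i$th term generated in degree $\delta_i$. By Herzog and K\"uhl \cite{HK}, its Betti numbers satisfy
\begin{equation}\label{eq:HK}
b_i=\lambda\prod_{l\ne i}|\delta_l-\delta_i|^{-1}
\end{equation}
for a constant $\lambda>0$ independent of $i$.

\section{Exactness over twisted trivial extensions}\label{sec:artinian}

The aim of this section is Theorem~\ref{thm:artinian}, which shows that, for suitable formats, $Q/\n^c$ is a quotient of a null Artinian algebra. We first show that the homology of a truncation of $A$ comes from its socle. We then add modules that balance this homology numerically, and cancel it by twisting the multiplication.

\subsection{Exactness in low degrees}
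The differential of $F$ raises the degree of coefficients by one. Write $H_n(F)_j$ for its homology at $A_j^{\beta_n}$.

\begin{lemma}\label{lem:stable}
Fix a format $\beta$ and an integer $c$. For all $\nu\gg0$, the complex $F$ over $A(\nu\beta)$ has $H_n(F)_j=0$ for all $n$ and all $j\le c$.
\end{lemma}
\begin{proof}
By periodicity we may fix $n$ and $j$. For a finite set $T$, let $A(T)$ and $F(T)$ be the ring and the complex of format $|T|\beta$, with the basis vectors $e_b$ of $F_i(T)$ indexed by $b\in\{1,\dots,\beta_i\}\times T$. Given an injection $T\to T'$, call an index \emph{old} if it comes from $T$ and \emph{new} otherwise. Sending to zero all basis vectors and matrix entries that involve a new index gives a chain map $F(T')\to F(T)$, which we call restriction.

Thus $V(T)=(H_n(F(T))_j)^\vee$ is an FI-module, that is, a functor on the category of finite sets and injections. It is a subquotient of the FI-module with basis the symbols $e_b\otimes\mu$, where $e_b$ is a basis vector of $F_n(T)$ and $\mu$ is a monomial of degree $j$ in the variables. Each symbol involves at most $2j+1$ elements of $T$, so the latter FI-module is finitely generated. Submodules of finitely generated FI-modules over a field are finitely generated \cite[Theorem~A]{CEFN}, and hence $V$ is finitely generated. To see that $V(T)=0$ for large $T$, it therefore suffices to show that restriction is zero on $H_n$ when $T'=T\sqcup\{*\}$.

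Let $Y$ be the cokernel of $F_{n+1}(T)\to F_n(T)$, and choose a new row index $a$ of $D_n$. Define a homomorphism from $A(T')$ to the trivial extension $A(T)\ltimes Y$ as follows. The variables of $A(T)$ go to themselves. For $b$ old, the entry $(D_n)_{ab}$ goes to the class $[e_b]\in Y$. All remaining variables go to zero. The relations in row $a$ of $D_nD_{n+1}$ are respected by the definition of $Y$. Those in $D_{n-1}D_n$ are respected because column $a$ of $D_{n-1}$ goes to zero. The other relations do not involve row $a$ of $D_n$, and they go to zero as they do under restriction.

Let $z=\sum_bz_be_b$ be a cycle in $F_n(T')$, with restriction $\bar z$. Applying this homomorphism to the equation $\sum_b(D_n)_{ab}z_b=0$ gives $[\bar z]=0$ in $Y$. So $\bar z$ is a boundary.
\end{proof}

\subsection{Layered modules}

\begin{definition}
A \emph{layered module} is a $Q$-module $N$ of finite length, together with submodules $N''\subseteq N'$, such that $\n N\subseteq N'$, $\n N''=0$, and
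\[
h_n(N'')\longrightarrow h_n(N)\longrightarrow h_n(N/N')
\]
is exact for every $n$. Let $\sigma_n$ and $\tau_n$ be the ranks over $k$ of the first and the second map. The \emph{excess} of $N$ is the periodic sequence $\ex(N)=\tau-t\sigma$, whose $n$th term is $\tau_n-\sigma_{n-1}$.
\end{definition}

Here $h_n(N'')=F_n\otimes N''$ and $h_n(N/N')=F_n\otimes N/N'$, because $F$ is minimal. The excess is additive on direct sums. The module $k$ has two layerings, with excess $\beta$ when $N'=0$ and excess $-t\beta$ when $N''=k$.

\begin{lemma}\label{lem:cone}
There are an integer $r\ge1$, finitely many graded $k[y_1,\dots,y_r]$-modules $L_\alpha$ of finite length, and elements $U_\alpha\in\cE_\Z$ with the following properties.
\begin{enumerate}
\item The nonnegative integer combinations of the $U_\alpha$ form a subgroup $\Gamma$ of finite index in $\cE_\Z$.
\item Let $\beta=(1+t)^rg$ be a format, where $g$ has nonnegative integer coefficients. There is a graded homomorphism $A(\beta)\to k[y_1,\dots,y_r]$ through which each $L_\alpha$ is a layered module of excess $U_\alpha g$.
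\end{enumerate}
\end{lemma}
\begin{proof}
Put $w=1+t$ and $\omega=(1+t+\dots+t^{p-1})/p$. If $\zeta\ne\pm1$ is a $p$th root of unity, then $(1+\zeta)^2=\zeta|1+\zeta|^2$. The nonreal number $1+\zeta$ is therefore a root of
\[
\frac{z^{2p}-|1+\zeta|^{2p}}{z-|1+\zeta|},
\]
a polynomial in $z$ all of whose coefficients are positive. Let $f$ be the product of these polynomials, and let $e\ge p-2$ be its degree. Evaluation at the $p$th roots of unity shows that $wf(w)=2f(2)\omega$, and that $w,\dots,w^{e+1}$ span $\cE$. Hence $\omega$ lies in the interior of the convex cone they generate in $\cE$.

Since $t(w/2)^s\to\omega$ as $s\to\infty$, we can fix $s>e$ with $tw^s$ in this interior. Then $w,\dots,w^s,-tw^s$ generate $\cE$ as a convex cone. Set $r=2s$ and multiply by $w^s$. We find that
\begin{equation}\label{eq:generators}
w^{s+1},\ \dots,\ w^{r-1},\ w^r,\ -tw^r
\end{equation}
generate $\cE$ as a convex cone. This property is preserved under small perturbations of the generators within $\cE$.

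Let $K(y)$ be the Koszul complex on $y_1,\dots,y_r$. For $\beta$ as in (2), the complex $\bigoplus_{n\in\Z}\Sigma^nK(y)^{\oplus g_n}$ has format $\beta$. Together with $x_i\mapsto0$, it defines the homomorphism in (2). The two layerings of $k$ have excesses $w^rg$ and $-tw^rg$.

For $s<j<r$ and $c\ge1$, take a module $L$ with a pure resolution of degree sequence
\[
(0,1,\dots,j,\ c+j+1,\dots,c+r)
\]
and Betti numbers $b_i$. It is concentrated in degrees $0,\dots,c$. The Koszul homology $H_i(K(y)\otimes L)$ has coefficients in $L_0$ for $i\le j$, and in $L_c$ for $i>j$. So $L_c\subseteq L_{\ge1}$ is a layering, and its excess is $Ug$, where
\[
U=\sum_{i\le j}b_it^i-t\sum_{i>j}b_it^i .
\]
We have $U\in\cE_\Z$, since $U(-1)=\sum_i(-1)^ib_i=0$. As $c\to\infty$, the product in \eqref{eq:HK} is asymptotic to $c^{j-r}/(i!\,(j-i)!)$ for $i\le j$, and it is $O(c^{-j-1})$ for $i>j$. Since $r-j<j+1$, it follows that $U/b_0\to w^j$.

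Take one such $L$ for each $j$, with $c$ large, together with two copies of $k$. By \eqref{eq:generators}, the corresponding $U_\alpha$ generate $\cE$ as a convex cone. They have integer coefficients, so every element of $\cE_\Z$ has a positive integer multiple in the monoid they generate. Applied to the $-U_\alpha$, this shows that the monoid is a group. Applied to a basis of $\cE_\Z$, it shows that the index is finite.
\end{proof}

We fix these data from now on. Let $m$ be the index of $\Gamma$ in $\cE_\Z$, and choose $\ell\ge2$ such that $(y_1,\dots,y_r)^\ell$ kills every $L_\alpha$. A format is \emph{admissible} if it has the form in Lemma~\ref{lem:cone}(2). If $\beta$ is admissible, then so are its multiples and the format $\beta(t^{-1})$ of the dual complex $F^*$.

\subsection{The twist}

\begin{theorem}\label{thm:artinian}
Let $\beta$ be admissible and let $c\ge\ell$. For all $\nu\gg0$, the following hold over $Q=Q(\nu\beta)$.
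\begin{enumerate}
\item There is a local $Q$-algebra $B$, null and of finite length as a $Q$-module, with $\n^{c+m+1}B=0$ and with a surjection of $Q$-algebras $B\to Q/\n^c$.
\item Every $Q$-module killed by $\n^c$ embeds in a null module killed by $\n^{c+m+1}$.
\end{enumerate}
\end{theorem}
\begin{proof}
(1) Take $\nu$ so large that Lemma~\ref{lem:stable} applies in degrees at most $c+m$, and write $\nu\beta=(1+t)^rg$.

\emph{A module of excess zero.} For $c\le i\le c+m$, the homology of $F\otimes A/A_{>i}$ has coefficients in $A_i$. So $A/A_{>i}$ is layered, with $N'$ the whole module and $N''=A_i$. Here $\tau=0$, and exactness in degrees below $i$ gives
\[
\sigma_n=\sum_{j=0}^i(-1)^j\,\nu\beta_{n+j}\dim_kA_{i-j}.
\]
Thus the excess is $-W_ig$, where
\[
W_i=t(1+t)^r\sum_{j=0}^i(-t)^{-j}\dim_kA_{i-j}\in\cE_\Z.
\]
Two of these $m+1$ elements are congruent modulo $\Gamma$, say $W_a$ and $W_b$ with $a<b$. Then $W_b+(m-1)W_a\in\Gamma$. By Lemma~\ref{lem:cone}, some direct sum $J_0$ of copies of the $L_\alpha$ has excess $(W_b+(m-1)W_a)g$. Set
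\[
\bar A=A/A_{>b},\qquad J=(A/A_{>a})^{\oplus(m-1)}\oplus J_0,\qquad N=\bar A\oplus J.
\]
Then $N$ is layered and $\ex(N)=0$. Moreover $\bar A\subseteq N'$ and $\n^bJ=0$.

Let $T_n\subseteq F_n\otimes N/N'$ be the image of $h_n(N)$. Choose a subspace $Z_n\subseteq F_n\otimes N''$ that maps isomorphically onto the image of $h_n(N'')\to h_n(N)$. Since $\dim T_n=\dim Z_{n-1}$, there is a $k$-linear map
\[
\Theta_n\colon F_n\otimes N/N'\longrightarrow F_{n-1}\otimes N''
\]
with image $Z_{n-1}$ that restricts to an isomorphism $T_n\to Z_{n-1}$. We make these choices periodically in $n$. View $\Theta_n$ as a matrix with entries in $\Hom_k(N/N',N'')$. The variables form a basis of $A_1$, so there is a linear map $\theta\colon A_1\to\Hom_k(N/N',N'')$ that sends each $x_i$ to zero and each $D_n$ entrywise to $\Theta_n$.

\emph{The ring.} Write $uv$ for the product in the trivial extension $N=\bar A\ltimes J$, and let $\mathfrak M$ be its maximal ideal. We have $\mathfrak MN''=0$, because $\n N''=0$ and $A_bJ=0$. For $u\in N$, let $u_1\in A_1$ be the degree one part of its component in $\bar A$, and let $\bar u$ be its class in $N/N'$. Let $B$ be the vector space $N$ with the commutative product
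\[
u*v=uv+\theta(u_1)(\bar v)+\theta(v_1)(\bar u).
\]
The correction lies in $N''$, and it vanishes if $u$ or $v$ lies in $k+\mathfrak M^2+N''$. Hence $1$ is still the identity, and $(u*v)*w=uvw$ for $u,v,w\in\mathfrak M$. So $B$ is associative and local, with nilpotent maximal ideal $\mathfrak M$.

The correction vanishes on $\bar A\times\bar A$. Thus $\bar A$ is a subring, and $B$ is a $Q$-algebra with $\n^{b+1}B=0$. The projection $B\to A/A_{\ge b}=Q/\n^b$ kills $N''$, so it is a homomorphism of $Q$-algebras. As $c\le b\le c+m$, it remains to prove that $B$ is null.

\emph{Exactness.} If $\partial$ is the differential of $F\otimes N$, then that of $F\otimes B$ is $\partial'z=\partial z+\Theta\bar z$. Suppose $z$ has degree $n$ and $\partial'z=0$. Then $\partial z=-\Theta\bar z$ is a $\partial$-boundary lying in $Z_{n-1}$, so both sides vanish. Hence $\bar z\in T_n$ and $\Theta\bar z=0$, which forces $\bar z=0$. Since $N$ is layered, $z=\partial y+s$ for some $y$ and some $s\in Z_n$. Then $z-\partial'y=s-\Theta\bar y$ lies in $Z_n=\Theta(T_{n+1})$. It therefore equals $\Theta\bar y'=\partial'y'$ for a $\partial$-cycle $y'$, and $z$ is a $\partial'$-boundary.

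(2) The complex $F^*$ is the universal complex of an admissible format, over the same ring $Q$. By (1) there is an algebra $B'$ with the properties listed there, except that $F^*\otimes B'$ is exact instead of $F\otimes B'$. Then $F\otimes(B')^\vee\cong(F^*\otimes B')^\vee$ is exact, so $(B')^\vee$ is null. If $\n^cY=0$, then $Y^\vee$ is a $B'$-module, and so it is a quotient of a finite free one. Dualizing embeds $Y$ in a direct sum of copies of $(B')^\vee$.
\end{proof}

\section{Lifting in positive dimension}\label{sec:lift}

We now prove Theorem~\ref{thm:lift}, with the integer $r$ of Lemma~\ref{lem:cone}. Let $G$, $d$ and $S$ be as in that theorem, and put $L=H_0(G)$. Let $\fq$ be the maximal ideal of $S$.

The complex $\bigoplus_{j\in\Z}\Sigma^{jp}G$ has an admissible format $\beta$, and its differential $\partial_0$ is zero. It defines a retraction $Q\to P$, through which we regard $P$-modules as $Q$-modules. For a $P$-module $Y$ we then have
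\begin{equation}\label{eq:tor}
h_n(Y)=\Tor_n^P(L,Y)\qquad(0\le n\le p-1).
\end{equation}
We will construct in turn a null complex, a null module and a null algebra, each of which agrees with $S$ away from the closed point.

\subsection{A null complex}
Choose an ideal $I\subseteq P$ that is generated by a system of parameters and kills $L$, and set $C=P/I$.

\begin{lemma}\label{lem:phi}
There is an $F$-equivalence $\varphi\colon P\to\Sigma^pP$ in $\Db(Q)$ that factors through the projection $P\to C$.
\end{lemma}
\begin{proof}
Let $K$ be the Koszul resolution of $C$ over $P$. Since $L\otimes_PK$ has zero differential, both $\Tor_0^P(L,C)$ and $\Tor_{p-1}^P(L,C)$ are isomorphic to $L$. Let $\gamma$ be the composite
\[
G_0\otimes C\twoheadrightarrow\Tor_0^P(L,C)\cong\Tor_{p-1}^P(L,C)\hookrightarrow G_{p-1}\otimes C.
\]
Then $\gamma\partial_1=0$ and $\partial_{p-1}\gamma=0$. The matrices $\partial_1,\dots,\partial_{p-1}$ of $G$, together with $\partial_0=\varepsilon\gamma$, define a minimal complex of format $\beta$ over $C[\varepsilon]/(\varepsilon^2)$. This makes the latter ring a $Q$-algebra, and gives an exact sequence of $Q$-modules
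\[
0\longrightarrow C\xrightarrow{\ \varepsilon\ }C[\varepsilon]/(\varepsilon^2)\longrightarrow C\longrightarrow0.
\]
Its connecting map $h_0(C)\to h_{-1}(C)$ is induced by $\gamma$, so it is an isomorphism.

Let $\varphi$ be the composite
\[
P\longrightarrow C\longrightarrow\Sigma C\simeq\Sigma K\longrightarrow\Sigma^pP,
\]
where the second map is the class of this extension and the last is the projection of $K$ onto its top term. Each of the three maps is an isomorphism on $h_0$. By \eqref{eq:tor}, the groups $h_n(P)$ and $h_n(\Sigma^pP)$ vanish unless $p$ divides $n$, so $\varphi$ is an $F$-equivalence.
\end{proof}

\begin{proposition}\label{prop:complex}
There is a null complex $X=(X_s\to\dots\to X_0)$ such that $H_i(X)$ has finite length for $i>0$, and $H_0(X)$ maps onto $S$ with kernel of finite length.
\end{proposition}
\begin{proof}
Recall that $Q$ is a $P$-algebra. If $Y$ is a bounded complex of free $P$-modules, then the functor $-\otimes_PY$ on $\Db(Q)$ preserves null complexes, and hence $F$-equivalences. Take $Y$ to be a finite free resolution of $I$, and let $\iota\colon Y\to P$ represent the inclusion. We obtain an $F$-equivalence $\varphi_Y=\varphi\otimes Y\colon Y\to\Sigma^pY$ with $(\Sigma^p\iota)\varphi_Y=\varphi\iota$. This last composite is zero, because $\varphi$ factors through $C$.

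Put $x=x_{p-1}$. The square
\[
\begin{array}{ccc}
Y&\xrightarrow{\ x\iota\ }&P\\[2pt]
{\scriptstyle\varphi_Y}\big\downarrow\phantom{\scriptstyle\varphi_Y}&&\phantom{\scriptstyle\varphi}\big\downarrow{\scriptstyle\varphi}\\[2pt]
\Sigma^pY&\xrightarrow{\ \Sigma^p\iota\ }&\Sigma^pP
\end{array}
\]
commutes, since both composites vanish. Completing it to a morphism of triangles gives a map of cones $\psi\colon P/xI\to\Sigma^pC$. It is an $F$-equivalence by the five lemma.

Let $K'$ be the Koszul complex over $P$ on the possibly empty sequence $x_{d+1},\dots,x_{p-2}$. The fiber $X$ of $\psi\otimes K'$ is null, and it fits in a triangle
\[
\Sigma^{p-1}C\otimes_PK'\longrightarrow X\longrightarrow(P/xI)\otimes_PK'\longrightarrow\Sigma^pC\otimes_PK'.
\]
The homology of the first term has finite length and lies in positive degrees. The kernel of $P/xI\to P/xP$ has finite length, and $(P/xP)\otimes_PK'$ is quasi-isomorphic to $S$. So $H_i(X)=0$ for $i<0$, and the remaining homology is as stated. Truncating $X$ finishes the proof.
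\end{proof}

\subsection{Null modules}
The embeddings of Theorem~\ref{thm:artinian} allow us to shorten a null complex.

\begin{construction}\label{con:shorten}
Let $X=(X_s\to\dots\to X_0)$ be null, with $s\ge1$. Suppose that $a\ge\ell$ and $\n^aX_s\cap\ker\partial_s=0$. After inflating, Theorem~\ref{thm:artinian}(2) gives a map $\eta\colon X_s\to E$ with kernel $\n^aX_s$, where $E$ is null and $\n^{a+m+1}E=0$. The complex
\[
X_s\xrightarrow{(\partial,\eta)}X_{s-1}\oplus E\xrightarrow{(\partial,0)}X_{s-2}\longrightarrow\cdots
\]
has the subcomplex $\Sigma^{s-1}E$ with quotient $X$, so it is null. Its first map is injective. It is therefore quasi-isomorphic to the complex $X'$ in degrees $0,\dots,s-1$ with
\[
X'_{s-1}=\coker(\partial,\eta)\qquad\text{and}\qquad X'_i=X_i\quad(i<s-1).
\]
Thus $X'$ is null, and for $i\le s-1$ there is a surjection $H_i(X')\to H_i(X)$ with kernel of finite length.
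\end{construction}

To define a multiplication we need null modules lying over high powers of $\fq$. It is essential that the integer $b$ below does not depend on the power.

\begin{proposition}\label{prop:module}
There is an integer $b\ge\ell$ with the following property. For every $c\ge1$, after inflating, there are a null module $N$ and a surjection $\pi\colon N\to\fq^c$ with $\n^bN\cap\ker\pi=0$.
\end{proposition}
\begin{proof}
Start with the complex of Proposition~\ref{prop:complex}. If $s\ge1$, then $\ker\partial_s=H_s(X)$ has finite length, so Construction~\ref{con:shorten} applies for some $a$, by the Artin--Rees lemma. After $s$ steps we reach a null module $N_0$ that maps onto $S$ with kernel of finite length. Choose $a_0\ge\ell$ such that $\n^{a_0}N_0$ meets this kernel trivially. We show that $b=a_0+(d-1)(m+1)$ has the required property.

Let $Y$ be the minimal free resolution of $\fq^c$ over $S$. It is the completion of a linear resolution of length $d-1$. Put $\Omega^s=\coker(Y_{s+1}\to Y_s)$, and regard it as a submodule of $Y_{s-1}$ when $s\ge1$. Linearity gives
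\begin{equation}\label{eq:linear}
\Omega^s\cap\fq^{a+1}Y_{s-1}=\fq^a\Omega^s\qquad(a\ge0).
\end{equation}
Consider the following statement $(*)_{s,a}$: after inflating, there are a null complex $X$ in degrees $0,\dots,s$ and a surjective chain map
\[
\pi\colon X\longrightarrow(\Omega^s\to Y_{s-1}\to\dots\to Y_0)
\]
with $\n^aX_i\cap\ker\pi_i=0$ for all $i$.

Identify $S$ with the subring $k[[x_1,\dots,x_d]]$ of $Q$. The terms of $N_0\otimes_SY$ are direct sums of copies of $N_0$, so this complex shows that $(*)_{d-1,a_0}$ holds. Our goal is $(*)_{0,b}$. It therefore suffices to show that $(*)_{s,a}$ implies $(*)_{s-1,a+m+1}$ when $s\ge1$ and $a\ge\ell$.

Since $\Omega^s\to Y_{s-1}$ is injective, $\ker\partial_s\subseteq\ker\pi_s$. So Construction~\ref{con:shorten} applies with this $a$. Extended by zero on $E$, the map $\pi$ induces a surjective chain map $\pi'$ from $X'$ to $(\Omega^{s-1}\to\dots\to Y_0)$. Only degree $s-1$ needs to be checked. An element of $\n^{a+m+1}X'_{s-1}$ is the class of a pair $(u,0)$ with $u\in\n^{a+1}X_{s-1}$. If $\pi'$ kills it, then $\pi(u)\in\fq^a\Omega^s$ by \eqref{eq:linear}, so $\pi(u)=\pi(\partial v)$ for some $v\in\n^aX_s$. Then $u-\partial v\in\n^aX_{s-1}\cap\ker\pi_{s-1}=0$, and also $\eta(v)=0$. Hence $(u,0)=(\partial v,\eta v)$, and its class is zero.
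\end{proof}

\subsection{The ring}

\begin{proof}[Proof of Theorem~\ref{thm:lift}]
Apply Proposition~\ref{prop:module} with $c=b$. The kernel of $\pi\colon N\to\fq^b$ embeds in $N/\n^bN$, so it has finite length. Moreover $\pi$ restricts to an isomorphism $\n^bN\to\fq^{2b}$. Let $\rho$ be the inverse of this isomorphism, and define
\[
uv=\rho\bigl(\pi(u)\pi(v)\bigr)\qquad(u,v\in N).
\]
This product is $Q$-bilinear, commutative and associative. It makes $Q\oplus N$ a unital $Q$-algebra in which $N$ is an ideal, and $N^2\subseteq\n N$.

Write $\bar q$ for the image in $S$ of $q\in Q$. If $q\in\n^{2b}$ and $u\in N$, then $qu\in\n^bN$, so $qu=\rho(\bar q\pi(u))=\rho(\bar q)u$. Hence the submodule
\[
\mathfrak a=\{(q,-\rho(\bar q)) : q\in\n^{2b}\}
\]
is killed by $N$, and so it is an ideal. The ring $R'=(Q\oplus N)/\mathfrak a$ contains $N$ as an ideal, with $R'/N=Q/\n^{2b}$. The rule $(q,u)\mapsto\bar q+\pi(u)$ defines a surjection of $Q$-algebras $R'\to S$.

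Inflate once more. Theorem~\ref{thm:artinian}(1) gives a null Artinian local $Q$-algebra $B$ that maps onto $R'/N$. Let $R$ be the fiber product $R'\times_{R'/N}B$. There is an exact sequence of $Q$-modules
\[
0\longrightarrow N\longrightarrow R\longrightarrow B\longrightarrow0,
\]
so $R$ is null and is finite over $Q$. In particular $R$ is Noetherian and complete, and $\n R$ lies in its Jacobson radical. So does $N$, because $N^2\subseteq\n R$. Since $B$ is local with residue field $k$, the same is true of $R$.

The kernel of the surjection $R\to R'\to S$ meets $N$ in $\ker\pi$, and therefore has finite length. As $S$ has positive depth, this kernel is $H^0_\m(R)$. The complex $\mathcal F=F\otimes_QR$ is exact and $p$-periodic, and
\[
\mathcal F\otimes_RS=F\otimes_QS\cong\bigoplus_{j\in\Z}\Sigma^{jp}(G\otimes_PS)^{\oplus\nu},
\]
where $\nu$ is the product of the finitely many inflation factors used.
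\end{proof}

\subsection{The examples}

\begin{lemma}\label{lem:betti}
There is a nonzero $P$-module of finite length whose Betti numbers $\beta_0,\dots,\beta_{p-1}$ form an admissible format.
\end{lemma}
\begin{proof}
For even $j$ with $0\le j\le p-2$, take a pure resolution over $k[x_1,\dots,x_{p-1}]$ in which $\delta_{j+1}-\delta_j=1$ and all other consecutive differences equal $c$. As $c\to\infty$, the products in \eqref{eq:HK} for $i=j$ and $i=j+1$ are asymptotically equal and of order $c^{-(p-2)}$. The others are $O(c^{-(p-1)})$. So $\sum_ib_it^i/b_j$ tends to $t^j+t^{j+1}$.

By taking direct sums with suitable multiplicities, we obtain finite length $P$-modules whose Betti sequence $\beta\in\cE_\Z$ is, up to a positive scalar, as close as we like to $1+t+\dots+t^{p-1}$. There is a unique $g\in\cE$ with $(1+t)^rg=\beta$, and it has rational coefficients. Up to the same scalar, $g$ is close to $2^{-r}(1+t+\dots+t^{p-1})$, so its coefficients are positive. A further direct sum clears their denominators.
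\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Apply Theorem~\ref{thm:lift} to the resolution $G$ of a module from Lemma~\ref{lem:betti}. The complex $\mathcal F$ is minimal, because $\mathcal F\otimes_RS$ is. So $M=\coker\partial_1$ is nonzero, $\mathcal F_{\ge0}$ is its minimal free resolution, and $\Omega^nM\cong\im\partial_n$ for $n\ge0$. Periodicity gives $\Omega^pM\cong M$.

If $p$ divides $n$, then $\partial_n\otimes S=0$. The entries of $\partial_n$ thus lie in $H^0_\m(R)$, and $\Omega^nM$ has finite length. Suppose that $p$ does not divide $n$. The complex $G$ becomes exact over the fraction field of $P$ and over that of $S$, so its differentials have the same ranks over both fields. Hence $\partial_n\otimes S\ne0$. Then $\Omega^nM$ maps onto a nonzero submodule of a free $S$-module, and so it has dimension $d$.
\end{proof}

\begin{remark}
Question~\ref{q:dim} also fails in every positive depth. The ring $R[[z_1,\dots,z_e]]$ has depth $e$, and the $n$th syzygy of $M[[z_1,\dots,z_e]]$ has dimension $e$ when $p$ divides $n$ and $d+e$ otherwise.
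\end{remark}

\section{The least period and Frobenius Betti numbers}\label{sec:bounds}

We first prove the lower bound on the period. Here $p$ is an arbitrary positive integer.

\begin{proof}[Proof of Theorem~\ref{thm:bound}]
Put $H=H^0_\m(R)$ and $S=R/H$, and suppose that $p\le d+1$. Let $T$ be the part of the minimal free resolution of $M$ in degrees $0,\dots,p-1$. Its homology has finite length, and so does that of $T\otimes_RS$. Since $S$ has depth $d$, the acyclicity lemma \cite[Lemme~I.1.8]{PS} shows that $T\otimes_RS$ is a free resolution of the nonzero finite length module $M/HM$. The Auslander--Buchsbaum formula then gives $p-1=d$.

The long exact sequence of $0\to T\otimes H\to T\to T\otimes S\to0$ now yields
\[
H_0(T\otimes H)\cong HM,\qquad H_d(T\otimes H)\cong\Omega^pM\cong M,\qquad H_i(T\otimes H)=0\quad(0<i<d).
\]
The alternating sum of the ranks of $T$ is zero, because $d>0$. So $T\otimes H$ has Euler characteristic zero, that is, $\length HM+(-1)^d\length M=0$. This is impossible, since $HM\ne M$ by Nakayama's lemma.
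\end{proof}

Now let $R$ have positive characteristic, and let $M$ be a module of finite length with minimal free resolution $T$. For a power $q$ of the characteristic, let $T^{[q]}$ be obtained by raising all matrix entries to the $q$th power. The Frobenius Betti numbers of \cite{DHN,AS} are
\[
\beta_i^F(M,R)=\lim_{q\to\infty}q^{-d}\length H_i(T^{[q]}).
\]
Aberbach and Sarkar \cite[Section~3]{AS} prove that $M$ has finite projective dimension if $d+1$ consecutive ones vanish. Our examples show that $d$ consecutive zeros do not suffice in any dimension, even when they recur infinitely often.

\begin{proposition}\label{prop:frob}
Let $k$ have positive characteristic, and let $R$ and $M$ be as constructed in the proof of Theorem~\ref{thm:main}. Then $\beta_i^F(M,R)=0$ if and only if $i$ is congruent modulo $p$ to one of $p-d,\dots,p-1$.
\end{proposition}
\begin{proof}
Here $T=\mathcal F_{\ge0}$. The kernel of $R\to S$ has finite length, so the lengths of $H_i(T^{[q]})$ and $H_i(T^{[q]}\otimes_RS)$ differ by an amount bounded independently of $q$. The Frobenius endomorphism of $S$ is flat, so the second length is $q^d\length H_i(T\otimes_RS)$. If $j$ is the remainder of $i$ modulo $p$ and $L=H_0(G)$, it follows that
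\[
\beta_i^F(M,R)=\nu\length\Tor_j^P(L,S).
\]
This Tor module is the $j$th Koszul homology of $L$ on $p-1-d$ elements of the maximal ideal of $P$. As $L$ is nonzero of finite length, it is nonzero exactly when $0\le j\le p-1-d$.
\end{proof}

\begin{remark}
The proof of Lemma~\ref{lem:stable} gives no bound on $\nu$, and so none on the embedding dimension of $R$. The construction also uses that $p$ is even. We do not know whether a nonzero module of finite length over a ring of positive dimension can have odd period.
\end{remark}

\end{document}
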